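\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\Es}{E_{\mathrm{s}}}
\newcommand{\Et}{E_{\mathrm{t}}}

\begin{document}

\title{Supply Chain Risk Simulation in Near-Linear Time:\\ Ground-State Sampling, Policy Ranking and Tail Risk\\ for Quantum Ising Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The QR-SPPS simulator (arXiv:2604.00035) models correlated supplier failures by a ferromagnetic Ising Hamiltonian with longitudinal biases and transverse shocks. It treats a 30-qubit sub-network variationally and regards 40 qubits as classically intractable. We prove that this whole model class can be sampled classically in near-linear time. For any network with $n$ nodes and $m$ edges, we sample the ground-state stress distribution within total variation distance $\eps$ in expected time $O(m+n\kappa^3\log^4(n\kappa/\eps))$, where $\kappa$ is the largest local energy scale divided by the smallest bias. No assumption is made on the geometry, and neither couplings nor shocks need be weak. Earlier algorithms for this class, classical or quantum, had only polynomial guarantees. The main step is a logarithmic mixing bound for a random-cluster dynamics, with a rate that stays positive as the Trotter step tends to zero. We also obtain policy rankings with error guarantees and a thermal sampler for tail risk. For the partition function, where zero bias is allowed, we obtain time $\Ot(n^6J^3\eps^{-2})$ with coefficients bounded by $J$, compared with Bravyi's $O(n^{59}J^{21}\eps^{-9})$. All results are analytical.
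\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{disruption} at one supplier raises the chance of disruption at its customers, so a useful risk model must describe all nodes jointly. Chongder's QR-SPPS~\cite{qrspps} does this with one qubit per node, ferromagnetic couplings along supply edges, and transverse fields for shocks. Its central output is the distribution of stressed nodes in the ground state.

That distribution has $2^n$ entries. QR-SPPS approximates it with a variational quantum eigensolver (VQE) on 30 qubits, rescales energies to 40 qubits, and infers classical intractability from the size of the state vector. Risk estimates, however, need only samples. We show that a sample costs little more than writing it down.

\subsection{Cluster Dynamics Approach}

Slicing imaginary time turns the Hamiltonian into a classical ferromagnet. We run a Markov chain on its random-cluster representation and store only the few edges that differ from a default state. The number of slices then affects the cost only through logarithms, provided that the chain's convergence rate does not depend on it. This is the difficulty. As the slices get thinner, the field at each site vanishes and the couplings in the time direction diverge.

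\subsection{Contributions}

\textbf{C1.} \textit{Mixing uniform in the Trotter step.} With positive biases, the chain converges at a rate independent of both the network size and the number of slices (Theorem~\ref{thm:mix} and Corollary~\ref{cor:tau}).

\textbf{C2.} \textit{Near-linear sampling.} Ground-state and thermal stress distributions are sampled on every graph in time near-linear in its size and polynomial in $\kappa$ and the inverse temperature (Theorem~\ref{thm:main}). This is the main result.

\textbf{C3.} \textit{Policy ranking.} The commutator score of~\cite{qrspps} vanishes at an exact ground state. We replace it by stress and energy estimates with proved error (Section~\ref{sec:policy}).

\textbf{C4.} \textit{Tail risk.} We give a faster approximation scheme for the partition function and use it to bound the catastrophe probability (Section~\ref{sec:tail}).

\subsection{Related Work}

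Bravyi~\cite{bravyi} gave a polynomial-time scheme for the partition function of the ferromagnetic transverse-field Ising model, by reduction to Jerrum and Sinclair~\cite{js}. Childs et al.~\cite{childs} lowered the exponent, which remains large. Related ferromagnets are treated in~\cite{bg,rtxy}. Other samplers cover one dimension, high temperature, strong transverse field, or convergent polymer expansions~\cite{ch,cs,vuong,mann}.

For a wider class of Hamiltonians in a longitudinal field, Rayudu and Takahashi~\cite{rt} and Bravyi, Gosset, Liu and Wong~\cite{bglw} proved a size-independent gap and obtained polynomial-time quantum algorithms. Wei~\cite{wei} then gave deterministic classical algorithms on bounded-degree graphs, with an exponent that depends on the degree, interaction and field bounds. We know of no earlier near-linear sampler for the quantum Ising model that covers all graphs and all coupling strengths.

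For the \emph{classical} Ising model in a field, near-linear samplers are known~\cite{fgw,cz,cjmyz}. They assume a field per site bounded away from zero, which fails after slicing.

The closest work in technique is by Feng, Guo and Zhang~\cite{fgz}. They introduced the monotone edge-count Poincar\'e inequality and proved it at zero field with a constant proportional to the number of vertices. We use their inequality and their deduction of mixing from it. We also use the even-subgraph coupling~\cite{gj,fgw}, path encodings in the style of~\cite{js,guoj}, and source switching in the style of~\cite{ghs}. The new ingredients are Lemmas~\ref{lem:flow}--\ref{lem:time}, which make the constant independent of volume and Trotter step.

\section{Implementation Framework}

\subsection{Computational Model and Cited Results}

Arithmetic, elementary functions and uniform random numbers have unit cost. Running times are expectations, and $\Ot$ hides logarithmic factors. We use the following results.

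\begin{itemize}
\item \textbf{FKG}~\cite{fkg}. Let $\pi$ be a positive probability measure on subsets such that $\pi(\omega\cup e)/\pi(\omega)$ is increasing in $\omega\not\ni e$ for every $e$. Then increasing functions have nonnegative covariance. This includes Ising ferromagnets.
\item \textbf{GHS}~\cite{ghs}. In an Ising ferromagnet with nonnegative fields, $\Cov(\sigma_u,\sigma_v)$ is nonincreasing in every field.
\item \textbf{Gap}~\cite[Theorem~1]{bglw}. The Hamiltonian~\eqref{eq:H} below has spectral gap at least $2\min_i h_i$. (Conjugation by $\prod_iX_i$ gives the sign convention used there.)
\item \textbf{Dynamic connectivity}~\cite{hdt}. On $k$ vertices, edge insertions, deletions and component queries take amortised time $O(\log^2k)$. The spanning trees of this structure can also store the total vertex weight of each component.
\end{itemize}

\subsection{Cluster Dynamics Design}
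\label{sec:dyn}

Let $(V,E)$ be a finite simple graph with edge parameters $p_e\in(0,1)$ and fields $b_u\in[0,\infty]$. Put $\eta_u=\tanh b_u$ and $t_e=p_e/(2-p_e)$. The Edwards--Sokal measure~\cite{es} on spins $\sigma\in\{\pm1\}^V$ and sets $\omega\subseteq E$ of open edges is proportional to
\begin{equation}
\prod_{u\in V}(1+\eta_u\sigma_u)\prod_{e\notin\omega}(1-p_e)\prod_{e=uv\in\omega}p_e\,\frac{1+\sigma_u\sigma_v}{2}.
\label{eq:es}
\end{equation}
Its spin marginal is an Ising ferromagnet. Call its edge marginal $\pi$. Given $\omega$, each cluster (connected component) has a single spin, and different clusters are independent. If $C_u$ is the cluster of $u$ and $e=uv$, then
\[
\mu_u(\omega):=\EE[\sigma_u\mid\omega]=\tanh\sum_{x\in C_u}b_x,\qquad
G_e(\omega):=\EE[\sigma_u\sigma_v\mid\omega]=
\begin{cases}1,&C_u=C_v,\\ \mu_u\mu_v,&C_u\ne C_v.\end{cases}
\]
Both functions are increasing in $\omega$.

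We use the standard single-bond dynamics in continuous time. Each edge has a Poisson clock of rate one. When it rings, the edge is set open with probability
\[
r_e(\omega)=p_e\,(1+G_e(\omega))/2
\]
and closed otherwise. Note that $r_e=p_e$ when $e$ is open. For $e\notin\omega$ we have $\pi(\omega\cup e)/\pi(\omega)=r_e(\omega)/(1-p_e)$. Hence the chain is reversible for $\pi$, and $\pi$ satisfies FKG. Since $r_e$ is increasing, chains driven by the same clocks and uniform variables remain ordered by inclusion.

\section{Supply Chain Ising Formulation}

\subsection{Network Hamiltonian}

On any network with $n\ge2$ nodes and $m$ edges, the model of~\cite{qrspps} is
\begin{equation}
H=\sum_ih_iZ_i-\Hc-\sum_i\lambda_iX_i,\qquad \Hc=\sum_{(i,j)}J_{ij}Z_iZ_j,\qquad h_i,J_{ij},\lambda_i\ge0.
\label{eq:H}
\end{equation}
The \emph{stress distribution} of a state is the law of a computational-basis measurement of all qubits. Define
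\[
h=\min_ih_i,\qquad \Lambda=\max_i\Bigl(h_i+\lambda_i+\sum_jJ_{ij}\Bigr),\qquad \kappa=\Lambda/h\in[1,\infty].
\]
Any upper bound may be used in place of $\Lambda$. We write $E_0$ for the ground energy, $\psi_0$ for the ground state, and $\mathcal Z(\beta)=\Tr e^{-\beta H}$.

\subsection{Space-Time Encoding}

Fix $\beta>0$ and an even $L\ge4$ such that $\delta=\beta/L$ satisfies $\delta n\Lambda\le1/4$. Let $V=\{1,\dots,n\}\times\mathbb Z_L$, with field $\delta h_i$ at $(i,\ell)$. There are two kinds of edges:
\begin{itemize}
\item \emph{space edges} $\Es$ join $(i,\ell)$ to $(j,\ell)$, with $p_e=1-e^{-2\delta J_{ij}}$;
\item \emph{time edges} $\Et$ join $(i,\ell)$ to $(i,\ell+1)$, with $p_e=1-\tanh(\delta\lambda_i)$, so that $t_e=e^{-2\delta\lambda_i}$.
\end{itemize}
The spin $\sigma_{(i,\ell)}$ represents the eigenvalue of $-Z_i$. We call this the \emph{periodic model}. The \emph{pinned model} is the same except that slice $0$ has infinite fields. If $\lambda_i=0$, the time edges of node $i$ stay open, and all distance bounds below extend to this case by continuity.

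\begin{lemma}\label{lem:trotter}
Let $\gamma=4\delta(n\Lambda)^2$.
\begin{enumerate}
\item[(a)] Any slice of the periodic model is within total variation distance $\beta\gamma$ of the stress distribution of $e^{-\beta H}/\mathcal Z(\beta)$.
\item[(b)] If $\gamma\le h/2$, slice $L/2$ of the pinned model is within distance $\sqrt{\gamma/h}+n^2e^{-\beta h/2}$ of the stress distribution of $\psi_0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:trotter}. By (b), a logarithmic imaginary time suffices, even though the pinned configuration can have exponentially small overlap with $\psi_0$.

\section{Ground State in Near-Linear Time}

\subsection{Sampling Algorithm}

\begin{algorithm}[ht]
\caption{Ground-State Stress Sampler}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $H$ with $h>0$; accuracy $\eps\in(0,1/2)$
\STATE Set $\beta=(2/h)\ln(3n^2/\eps)$.
\STATE Take the least even $L\ge4$ with $\gamma\le h\eps^2/9$.
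\STATE In the pinned model, start with all time edges open and all space edges closed.
\STATE Run the dynamics for time $s=\tau\ln(3|E|/\eps)$, with $\tau$ from Corollary~\ref{cor:tau}.
\STATE Give each cluster $C_u$ spin $+1$ with probability $(1+\mu_u)/2$, and $-1$ otherwise.
\RETURN the spins of slice $L/2$
\end{algorithmic}
\end{algorithm}

The thermal version uses the given $\beta$, the periodic model, and the least admissible $L$ with $\beta\gamma\le\eps/3$.

\begin{theorem}[Main result]\label{thm:main}
For every Hamiltonian~\eqref{eq:H} and $\eps\in(0,1/2)$, a classical algorithm samples the following within total variation distance $\eps$.
\begin{enumerate}
\item[(a)] The ground-state stress distribution, if $h>0$, in time
\[
O\bigl(m+n\kappa^3\log^4(n\kappa/\eps)\bigr).
\]
\item[(b)] The thermal stress distribution, for any $\beta>0$ and $h\ge0$, in time
\[
O\Bigl(m+n(1+\beta\Lambda)\,\rho\,\log^3\frac{n(1+\beta\Lambda)}{\eps}\Bigr),\qquad \rho=\min\{\kappa^2,\,1+n\beta\Lambda\}.
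\]
\end{enumerate}
The implied constants are absolute. The $O(m)$ term is paid only once for repeated samples.
\end{theorem}

\subsection{Convergence Analysis}

\begin{theorem}\label{thm:mix}
In the setting of Section~\ref{sec:dyn}, the law of the chain at time $s$, from any start, is within total variation distance $|E|e^{-s/\tau}$ of $\pi$ for either of the following values of $\tau$.
\begin{enumerate}
\item[(a)] Let $\eta=\min_u\eta_u>0$ and $0<\mu_*\le\min_u\EE\sigma_u$. Suppose that $E$ is partitioned into $\Es$ and $\Et$, and that $a\ge1$ and $a'\ge0$ satisfy, at every vertex $u$,
\begin{equation}
\sum_{e\in\Es,\,e\ni u}\frac{p_e}{2}\le a\eta,\qquad
\sum_{e\in\Et,\,e\ni u}(1-t_e)\le a'\eta\mu_*.
\label{eq:hyp}
\end{equation}
Then one may take $\tau=4+48a^2+20a'$.
\item[(b)] For any nonnegative fields, one may take $\tau=4+4\sum_et_e(1-t_e)$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:mix} contains the proof. Part (b) is a weighted variant of the bound in~\cite{fgz}, and part (a) gives the near-linear running time. In the space-time model, both sides of each condition in~\eqref{eq:hyp} are of order $\delta$, so the Trotter step cancels.

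\begin{corollary}\label{cor:tau}
For the periodic and pinned models one may take $\tau=4+8n\beta\Lambda$. If $h>0$, one may also take
\[
\tau=4+192\kappa^2+640\kappa^2\Bigl(2+\frac1{\beta\Lambda}\Bigr).
\]
\end{corollary}

\begin{proof}
Space edges have $t_e\le\delta J_{ij}$ and time edges have $1-t_e\le2\delta\lambda_i$. Thus $\sum_et_e(1-t_e)\le2n\beta\Lambda$, which gives the first value.

For the second, $\eta=\tanh(\delta h)\ge\delta h/2$, and the sums in~\eqref{eq:hyp} are at most $\delta\Lambda$ and $4\delta\Lambda$. We may therefore take $a=2\kappa$ and $a'=8\kappa/\mu_*$.

Put $\ell_0=\min\{\beta,1/(2\Lambda)\}$ and $k=\lceil\ell_0/\delta\rceil\le L$. Given all other edges, $e$ is open with probability at least $(p_e/2)/(1-p_e/2)=t_e$. So $u$ and its next $k-1$ successors in time lie in one cluster with probability at least $e^{-2\Lambda\delta(k-1)}\ge e^{-1}$. Hence $\EE\sigma_u\ge e^{-1}\tanh(h\ell_0)\ge h\ell_0/4=:\mu_*$. Finally, $1/\mu_*\le4\kappa(2+1/(\beta\Lambda))$.
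\end{proof}

The error of Algorithm~\ref{alg:main} is the sum of the mixing error and the two terms in Lemma~\ref{lem:trotter}(b). Each is at most $\eps/3$. The thermal case follows in the same way from Lemma~\ref{lem:trotter}(a). This proves the accuracy claims of Theorem~\ref{thm:main}. The running times are proved in Section~\ref{sec:cost}.

\section{Counterfactual Policy Ranking}
\label{sec:policy}

\subsection{Policy Hamiltonians}

A policy replaces $H$ by $H+\delta H$. The score used in~\cite{qrspps} is the absolute value of
\[
\langle\psi_0|[H+\delta H,\delta H]|\psi_0\rangle=\langle\psi_0|[H,\delta H]|\psi_0\rangle=(E_0-E_0)\langle\psi_0|\delta H|\psi_0\rangle=0.
\]
It therefore cannot distinguish policies at an exact ground state. We evaluate each perturbed Hamiltonian directly. All six policies of~\cite{qrspps} preserve the form~\eqref{eq:H} without lowering $h$, provided that trade diversion leaves the couplings nonnegative.

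\subsection{Results}

We use an elementary fact about stratified sampling. Let $Y_\theta$, $\theta\in[0,1]$, be random variables whose mean $\phi(\theta)$ is nondecreasing. Suppose $\phi(1)-\phi(0)\le d$ and $\int_0^1\Var Y_\theta\,d\theta\le v$. Draw one $\theta$ uniformly from each of $M$ equal subintervals, and average independent draws of $Y_\theta$. The average has mean $\int_0^1\phi$. By the law of total variance in each subinterval, its variance is at most
\begin{equation}
v/M+d^2/M^2.
\label{eq:strat}
\end{equation}

\begin{corollary}\label{cor:policy}
Let $h>0$ and $\alpha\in(0,1)$. With probability at least $2/3$, one can estimate all $n$ ground-state stress probabilities within $\alpha$ in time $\Ot(m+n\kappa^3\alpha^{-2})$, and $E_0$ within $\alpha\Lambda$ in time $\Ot(n^2\kappa^4\alpha^{-2})$.
\end{corollary}

\begin{proof}
The first claim follows from Hoeffding's inequality with $O(\alpha^{-2}\log n)$ samples.

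For the second, multiply all couplings by $\theta$ to obtain $H_\theta$. Let $Y_\theta$ be the value of the diagonal operator $\Hc$ on an exact ground-state sample of $H_\theta$. The Hellmann--Feynman formula gives
\[
E_0=-\sum_i\sqrt{h_i^2+\lambda_i^2}-\int_0^1\phi(\theta)\,d\theta.
\]
The ground energy is concave in $\theta$, so $\phi$ is nondecreasing, and we may take $d=n\Lambda$. Expanding in eigenvectors and using the gap,
\[
2h\Var Y_\theta\le\tfrac12\bigl\langle[\Hc,[H_\theta,\Hc]]\bigr\rangle
=2\sum_i\lambda_i\Bigl\langle\Bigl(\sum_jJ_{ij}Z_j\Bigr)^2X_i\Bigr\rangle\le2n\Lambda^3.
\]
So we may take $v=n\kappa\Lambda^2$. By~\eqref{eq:strat} and Chebyshev's inequality, $M=O(n\kappa\alpha^{-2})$ exact samples succeed with probability $3/4$. Using Theorem~\ref{thm:main}(a) with $\eps=1/(12M)$ loses at most $1/12$.
\end{proof}

Medians of repeated runs make the estimates valid simultaneously for any list of policies, at logarithmic extra cost. Any two policies whose values differ by more than twice the error are then ranked correctly.

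\section{Partition Function and Tail Risk}
\label{sec:tail}

\subsection{Free Energy Estimation}

\begin{corollary}\label{cor:Z}
For $h\ge0$ and $\eps\in(0,1/2)$, one can estimate $\ln\mathcal Z(\beta)$ within $\eps$, with probability at least $2/3$, in time
\[
\Ot\bigl(\eps^{-2}(1+n\beta\Lambda)(1+\beta\Lambda)(m+n\rho)\bigr).
\]
If $\beta=1$ and all coefficients are at most $J$, where $J\ge1$, this is $\Ot(n^6J^3\eps^{-2})$.
\end{corollary}

\begin{proof}
Choose $L$ with $\beta\gamma\le\eps/4$. Let $K_\theta$ be the transfer matrix of $H_\theta$, as in Appendix~\ref{app:trotter}, and put $\Phi(\theta)=\ln\Tr K_\theta^L$. By~\eqref{eq:Hprime}, $\Phi(1)$ is within $\eps/4$ of $\ln\mathcal Z(\beta)$, and $\Phi(0)$ is within $\eps/4$ of $\sum_i\ln\bigl(2\cosh(\beta\sqrt{h_i^2+\lambda_i^2})\bigr)$.

In the periodic model of $H_\theta$, let $Y_\theta=\delta\sum_\ell\sum_{(i,j)}J_{ij}\sigma_{(i,\ell)}\sigma_{(j,\ell)}$. Then $\Phi'=\EE Y_\theta$ and $\Phi''=\Var Y_\theta$. Since $|Y_\theta|\le n\beta\Lambda/2$, bound~\eqref{eq:strat} applies with $d=v=n\beta\Lambda$. Thus $O(1+n\beta\Lambda\eps^{-2})$ samples determine $\Phi(1)-\Phi(0)$ within $\eps/2$. Sampling error is absorbed as in Corollary~\ref{cor:policy}.

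The sampler assigns spins to all clusters, so it supplies every slice. Each node has at most $4\beta\Lambda$ closed time edges in expectation (Section~\ref{sec:cost}), and its spin changes only at those edges. Merging these lists along the supply edges evaluates $Y_\theta$ in expected time $O(m(1+\beta\Lambda))$.

For the last claim use $\Lambda\le(n+1)J$, $m\le n^2$ and $\rho\le1+n\Lambda$.
\end{proof}

\subsection{Boltzmann Tail Risk}

The probability of any event about the stress pattern, such as half of all stores being stressed, can be estimated within $\alpha$ from $O(\alpha^{-2})$ thermal samples. The catastrophe probability of~\cite{qrspps} is instead the Boltzmann weight of eigenvalues above $E_{\mathrm{cutoff}}$ at temperature $T=1/\beta$. For $0<\beta'<\beta$, Markov's inequality gives
\[
P_{\mathrm{cat}}(T)\le e^{-(\beta-\beta')E_{\mathrm{cutoff}}}\,\mathcal Z(\beta')/\mathcal Z(\beta).
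\]
Corollary~\ref{cor:Z} evaluates this upper bound within a factor $e^{\pm2\eps}$, however small it is.

\section{Computational Complexity Analysis}
\label{sec:cost}

\subsection{Number of Events}

The space-time graph is never built. Call open space edges and closed time edges \emph{defects}. There are none at the start.

Propose a new defect at rate $2\delta J_{ij}$ on each space edge and at rate $\delta\lambda_i$ on each time edge. These dominate the true creation rates $r_e$ and $1-p_e$. Accept with the ratio of the true rate to the proposal rate, and ignore proposals at existing defects. The total proposal rate is at most $n\beta\Lambda$. A proposal consists of a uniform slice and a term of $H$, drawn from a table built once in time $O(n+m)$. The same table serves every $H_\theta$.

Each existing defect carries a clock of rate one. At a ring it is removed with probability $1-p_e$ for a space edge and $r_e$ for a time edge. Both are at least $1/4$, since $\delta\Lambda\le1/4$.

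This simulates the dynamics exactly, with at most $5n\beta\Lambda s$ expected events by time $s$. The time defects of one node are created at total rate at most $\beta\Lambda$, and each is removed at rate at least $1/4$. Their expected number is therefore at most $4\beta\Lambda$ at all times.

\subsection{Cost per Event}

Mark the endpoints of defects and the vertices of slices $0$ and $L/2$. Keep the marked vertices of each node in a balanced search tree. Give each marked vertex a weight equal to its own field plus the fields of the unmarked vertices between it and the next marked one. Join consecutive marked vertices unless a closed time edge separates them, and include the open space edges.

This compressed graph has the same clusters and cluster fields as the full graph. An event changes $O(1)$ of its vertices, weights and edges, and needs $O(1)$ queries to evaluate $G_e$. With dynamic connectivity, used as in~\cite{cz,fgz}, the amortised cost is $O(\log^2(nL))$. Including initialisation and readout, the total cost is
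\begin{equation}
O\bigl(m+\bigl[n+n\beta\Lambda\,\tau\log(|E|/\eps)\bigr]\log^2(nL)\bigr),\qquad |E|\le(n+m)L.
\label{eq:cost}
\end{equation}

For the ground state, $1\le\beta\Lambda=O(\kappa\log(n/\eps))$, $\tau=O(\kappa^2)$, and $L$ is polynomial in $n\kappa/\eps$. For the thermal state, $L$ is polynomial in $n(1+\beta\Lambda)/\eps$, and the smaller value in Corollary~\ref{cor:tau} satisfies $\beta\Lambda\tau=O((1+\beta\Lambda)\rho)$. Substituting in~\eqref{eq:cost} completes the proof of Theorem~\ref{thm:main}. Table~\ref{tab:compare} compares the bounds.

\begin{table}[ht]
\centering
\caption{Guarantees for the Hamiltonian~\eqref{eq:H}. References~\cite{bglw,wei} also cover non-Ising interactions.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
Method & Task & Cost\\
\midrule
Simulated VQE~\cite{qrspps} & Ground state & $2^n$ memory, no convergence bound\\
Adiabatic, quantum~\cite{bglw} & Ground state and energy & Polynomial\\
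Interpolation~\cite{wei} & Ground energy, bounded degree & Polynomial, parameter-dependent exponent\\
\textbf{Theorem~\ref{thm:main}(a)} & Ground-state sample & $\Ot(m+n\kappa^3)$\\
\textbf{Corollary~\ref{cor:policy}} & Ground energy within $\alpha\Lambda$ & $\Ot(n^2\kappa^4\alpha^{-2})$\\
\midrule
Monte Carlo~\cite{bravyi} (see also~\cite{childs}) & Partition function & $O(n^{59}J^{21}\eps^{-9})$\\
\textbf{Corollary~\ref{cor:Z}} & Partition function & $\Ot(n^6J^3\eps^{-2})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

\subsection{Scope for Quantum Advantage}

Any sampler must write $n$ bits. For fixed $\kappa$, once the input has been read, a quantum algorithm can therefore save at most a polylogarithmic factor in operations per ground-state sample. The exponential scaling reported in~\cite{qrspps} is a property of state-vector simulation.

We do not use the energies in~\cite{qrspps} as benchmarks. Its Scenario~A parameters give $E_0\ge-(8.45+57\times0.8+1.5)=-55.55$ by the triangle inequality, which excludes the extrapolated value $-72.395$.

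\subsection{Classical Networks}

Theorem~\ref{thm:mix}(a) with $\Et=\emptyset$ applies to any classical ferromagnet. Measure couplings and fields in units of the temperature. If the fields are at least $b>0$ and the couplings at each vertex sum to at most $d$, the dynamics mixes in $O((1+d/\tanh b)^2\log(|E|/\eps))$ updates per edge. This bound is logarithmic in the size and polynomial in both the weighted degree and the inverse field.

\subsection{Limitations}

\textbf{Model class.} Couplings must be ferromagnetic and biases must share one sign. The near-linear bounds need a positive bias at every node.

\textbf{Constants.} The constants are large, and the powers of $\kappa$ are not claimed to be optimal. We report no implementation and make no claim about wall-clock time at $n=40$.

\textbf{Outputs.} Samples are in the computational basis. For $P_{\mathrm{cat}}$ we obtain an upper bound only. Whether~\eqref{eq:H} describes real supply chains is a separate, empirical question.

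\section{Conclusion}

For ferromagnetic quantum Ising networks with positive biases, on arbitrary graphs, we have established:
\begin{enumerate}
\item a mixing rate for cluster dynamics that is independent of network size and Trotter step;
\item classical ground-state sampling in time $\Ot(m+n\kappa^3)$, with a thermal counterpart;
\item policy comparisons with proved error bounds;
\item a faster partition function scheme, valid also at zero bias, which bounds spectral tail risk.
\end{enumerate}

\appendices

\section{Proof of the Mixing Bound}
\label{app:mix}

Expectations refer to~\eqref{eq:es} unless stated otherwise. Let $\omega_e$ be the indicator that $e$ is open, and let $N=|\omega|$. For increasing $f$ define
\[
\nabla_ef(\omega)=f(\omega\cup e)-f(\omega)\ge0,\qquad \D_e=\EE[r_e\nabla_ef],\qquad \D=\D(f)=\sum_e\D_e.
\]
The generator $\mathcal L$ satisfies $\mathcal L\omega_e=r_e-\omega_e$, and reversibility gives $\D_e=-\EE[f\,\mathcal L\omega_e]$. Therefore
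\begin{equation}
\Cov(f,\omega_e)=\D_e+\Cov(f,r_e).
\label{eq:covr}
\end{equation}

\subsection{Reduction to a Covariance Inequality}

Following~\cite{fgz}, it suffices to prove
\begin{equation}
\Cov(f,N)\le\tau\,\D(f)\quad\text{for every increasing }f.
\label{eq:poincare}
\end{equation}
Indeed, let $f_s$ be the density with respect to $\pi$, at time $s$, of the chain started with all edges open. By reversibility $f_s=e^{s\mathcal L}f_0$, which is increasing because the dynamics preserves order. The mean edge count of this chain exceeds $\EE N$ by $\Cov(f_s,N)$, whose derivative is $-\D(f_s)$. By~\eqref{eq:poincare}, the excess is at most $(|E|-\EE N)e^{-s/\tau}$.

For the chain started with all edges closed, apply the same argument to minus its density. Its deficit is at most $(\EE N)e^{-s/\tau}$. The two coupled chains therefore differ with probability at most $|E|e^{-s/\tau}$. Every other chain, including a stationary one, lies between them.

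From now on fix an increasing $f$, shifted so that $\EE f=0$.

\subsection{Subgraph Expansion and Switching}

Add a ghost vertex $g$, joined to each $u\in V$ by an edge with $t_{ug}=\eta_u$. For a set $Q$ of ordinary and ghost edges, let $w(Q)=\prod_{e\in Q}t_e$. Let $\partial Q$ be the set of vertices of $V$ with odd degree in $Q$, called its sources. For $A\subseteq V$ put
\[
[\Psi]_A=\frac1\Xi\sum_{\partial Q=A}w(Q)\Psi(Q),\qquad \Xi=\sum_{\partial Q=\emptyset}w(Q).
\]
Let $[\Psi]^e_A$ be the same expression with the first sum restricted to $Q\not\ni e$. We omit braces in subscripts and write $\oplus$ for symmetric difference.

Let $B\subseteq E$ contain each edge $e$ independently with probability $t_e$, and put $F(Q)=\EE_Bf((Q\cap E)\cup B)$. Then
\begin{equation}
[F]_A=\EE\Bigl[f(\omega)\prod_{u\in A}\sigma_u\Bigr].
\label{eq:expand}
\end{equation}
To see this, multiply the factor of $e=uv$ in~\eqref{eq:es} by $1+t_e$. It becomes
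\[
(1-t_e)(1-\omega_e)+t_e\omega_e+t_e\sigma_u\sigma_v\omega_e.
\]
Expand the product. Let $Q$ consist of the edges where the last term is chosen and the ghost edges where $\eta_u\sigma_u$ is chosen. Summing over spins forces $\partial Q=A$, and the first two terms give the law of $B$ outside $Q$.

Identity~\eqref{eq:expand} holds for any function in place of $f$. Apply it to $1$ and to $\nabla_ef$, and use $r_e\ge t_e/2$. With $\nabla_eF(Q)=F(Q\cup e)-F(Q)$, we get
\begin{equation}
0\le[1]_A^e\le[1]_A\le1,\qquad 0\le t_e[\nabla_eF]_A\le t_e\,\EE\nabla_ef\le2\D_e.
\label{eq:grad}
\end{equation}

Suppose that for each $D$ with $\partial D=A$ we have chosen $P(D)\subseteq D$ with $\partial P(D)=A$. Define
\[
W_A=\Xi^{-2}\sum_{\partial Q=A,\ \partial R=\emptyset}w(Q)w(R)\,\bigl|F(Q)-F(Q\oplus P(Q\oplus R))\bigr|.
\]
The involution $(Q,R)\mapsto(Q\oplus P,R\oplus P)$ exchanges the two source sets. It preserves $Q\cup R$ and $Q\cap R$, and hence the product of the weights. Consequently
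\begin{equation}
\bigl|[F]_A[1]_\emptyset-[F]_\emptyset[1]_A\bigr|\le W_A,\qquad
\bigl|[F]^e_A[1]^e_\emptyset-[F]^e_\emptyset[1]^e_A\bigr|\le W_A.
\label{eq:switch}
\end{equation}
In particular, using FKG for the lower bound,
\begin{equation}
0\le\Cov(f,\mu_u)=[F]_u\le W_u.
\label{eq:mag}
\end{equation}

\subsection{Summing over Sources}

The next lemma removes the dependence on volume. The factor $\eta_u$ pays for a ghost edge at $u$, and that edge records where the switching trail began.

\begin{lemma}\label{lem:flow}
The sets $P(D)$ can be chosen so that $\sum_{u\in V}\eta_uW_u\le8\D$.
\end{lemma}

\begin{proof}
Fix an ordering of all edges. In any edge set without sources, pair the edges at each vertex of $V$ consecutively in this order. Following the pairs decomposes the set into closed trails avoiding $g$ and trails with both ends at $g$.

Let $\partial D=\{u\}$. If $ug\in D$, take $P(D)=\{ug\}$. This contributes nothing to $W_u$, because $F$ ignores ghost edges. Otherwise $D^+=D\cup\{ug\}$ has no sources. Let $(gu,e_1,\dots,e_q)$ be its trail starting with $gu$, and take $P(D)=\{e_1,\dots,e_q\}$. Among these edges only $e_q$ is a ghost edge.

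For a pair $(Q,R)$ of this second type in the sum defining $W_u$, and for $0\le k<q$, put
\[
Q_k=Q\oplus\{e_1,\dots,e_k\},\qquad R_k=R\oplus\{ug,e_1,\dots,e_k\}.
\]
Then $Q_k\oplus R_k=D^+$. Since $\eta_u\le1$,
\[
w(Q_k)w(R_k)=w(Q)\,w(R\oplus\{ug\})\ge\eta_uw(Q)w(R).
\]
Also $|F(Q)-F(Q\oplus P)|\le\sum_{k=1}^{q-1}|F(Q_k)-F(Q_{k-1})|$.

Suppose that step $k$ traverses $e=e_k$ from $x$ to $y$. Both $Q_k$ and $R_k$ have source set $\{y\}$, and exactly one of them contains $e$. Hence one of $Q'=Q_k\setminus e$ and $R'=R_k\setminus e$ has source set $\{x\}$, and the other has $\{y\}$. The contribution of this step to $\eta_uW_u$ is at most
\[
\Xi^{-2}\,t_e\,w(Q')w(R')\,\nabla_eF(Q').
\]

The directed edge $e$ and the pair $(Q',R')$ determine $(u,Q,R,k)$. First add $e$ to the set with source $x$, which recovers $Q_k$, $R_k$ and $D^+$. Then follow the pairing in $D^+$ backwards from $e$ to the first ghost edge. That edge is $ug$, and the edges passed are $e_k,\dots,e_1$. These determine $Q$ and $R$.

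We may therefore sum freely over $e$, its two directions, and $(Q',R')$. By~\eqref{eq:grad},
\[
\sum_u\eta_uW_u\le\sum_{e=xy\in E}2t_e\bigl([\nabla_eF]_x[1]_y+[\nabla_eF]_y[1]_x\bigr)\le8\D.\qedhere
\]
\end{proof}

\subsection{Space Edges}

We compare the opening rates with the magnetisation. The comparison is weak for clusters of small total field, but such clusters have little effect on the rates.

\begin{lemma}\label{lem:space}
Under~\eqref{eq:hyp},
\[
\sum_{e\in\Es}\Cov(f,\omega_e)\le\sum_{e\in\Es}\D_e+\tfrac12\Cov(f,N)+24a^2\D.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_{e\in\Es}r_e$. We claim that
\begin{equation}
\tfrac12N+3a^2\eta\sum_u\mu_u-\Gamma\quad\text{is increasing.}
\label{eq:incr}
\end{equation}
Open one closed edge of either kind, and write $\Delta$ for the resulting changes. Then $\Delta N=1$ and all $\Delta\mu_u\ge0$. If no clusters merge, $\Delta\Gamma=0$. Otherwise two clusters $C_1,C_2$ merge into $C$, and $G_e$ changes only for edges meeting $C$.

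If $\eta|C|\le1/(2a)$, then $\Delta\Gamma\le a\eta|C|\le1/2$.

If $\eta|C|>1/(2a)$, let $z_1,z_2,z$ be the values of $\mu$ on $C_1,C_2,C$. Then
\[
z=\frac{z_1+z_2}{1+z_1z_2}\ge\tanh\frac1{2a}\ge\frac1{3a}.
\]
For an edge $e=uv$ between $C_1$ and $C_2$,
\[
\Delta\mu_u+\Delta\mu_v=2z-z_1-z_2=z(1-z_1z_2)=z\,\Delta G_e.
\]
If only the endpoint $u$ lies in $C$, then $\Delta G_e\le\Delta\mu_u$. For all other edges $\Delta G_e=0$. In every case $\Delta G_e\le3a(\Delta\mu_u+\Delta\mu_v)$. Summing with weights $p_e/2$ gives $\Delta\Gamma\le3a^2\eta\sum_u\Delta\mu_u$. This proves~\eqref{eq:incr}.

By FKG, \eqref{eq:mag} and Lemma~\ref{lem:flow}, we obtain $\Cov(f,\Gamma)\le\frac12\Cov(f,N)+24a^2\D$. Now apply~\eqref{eq:covr}.
\end{proof}

\subsection{Time Edges}

\begin{lemma}\label{lem:time}
For every edge $e=uv$,
\[
\Cov(f,\omega_e)\le2\D_e+\frac{1-t_e}{\mu_*}\,(W_u+W_v+2\D_e).
\]
\end{lemma}

\begin{proof}
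Write $t=t_e$. The average over $B$ of $(1-\omega_e)f$ is zero if $e\in Q$. If $e\notin Q$, it equals $F(Q)-tF(Q\cup e)=(1-t)F(Q)-t\nabla_eF(Q)$. Since $\EE f=0$, \eqref{eq:expand} and~\eqref{eq:grad} give
\begin{equation}
\Cov(f,\omega_e)=-\EE[(1-\omega_e)f]\le-(1-t)[F]^e_\emptyset+2\D_e.
\label{eq:edge}
\end{equation}

It remains to bound $-[F]^e_\emptyset$. Splitting according to whether $e\in Q$ gives
\[
[F]_u=[F]^e_u+t[F]^e_v+t[\nabla_eF]_v,
\]
and likewise with $u$ and $v$ exchanged. Both $[F]_u$ and $[F]_v$ are nonnegative by~\eqref{eq:mag}. Add the two identities, and do the same with $1$ in place of $F$. This yields
\[
(1+t)\bigl([F]^e_u+[F]^e_v\bigr)\ge-4\D_e,\qquad
(1+t)\bigl([1]^e_u+[1]^e_v\bigr)=\EE\sigma_u+\EE\sigma_v.
\]
The second inequality of~\eqref{eq:switch}, for $A=\{u\}$ and $A=\{v\}$, gives
\[
-[F]^e_\emptyset\bigl([1]^e_u+[1]^e_v\bigr)\le W_u+W_v-[1]^e_\emptyset\bigl([F]^e_u+[F]^e_v\bigr).
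\]
Multiplying by $1+t\le2$, we obtain
\[
-[F]^e_\emptyset\,(\EE\sigma_u+\EE\sigma_v)\le2(W_u+W_v)+4\D_e.
\]
Hence $-[F]^e_\emptyset\le(W_u+W_v+2\D_e)/\mu_*$. Substitute this in~\eqref{eq:edge}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}

(a) Sum Lemma~\ref{lem:time} over $\Et$. By~\eqref{eq:hyp} and Lemma~\ref{lem:flow}, the $W$ terms total at most $a'\eta\sum_uW_u\le8a'\D$. Also $(1-t_e)/\mu_*\le a'$ for each $e\in\Et$. Thus
\[
\sum_{e\in\Et}\Cov(f,\omega_e)\le2\sum_{e\in\Et}\D_e+10a'\D.
\]
Adding Lemma~\ref{lem:space} gives $\frac12\Cov(f,N)\le(2+24a^2+10a')\D$, which is~\eqref{eq:poincare}.

(b) Fix $e=uv$ and write $t=t_e$. We have
\[
0=[F]_\emptyset=[F]^e_\emptyset+t[F]^e_{uv}+t[\nabla_eF]_{uv},\qquad 1=[1]^e_\emptyset+t[1]^e_{uv}.
\]
Therefore
\[
-[F]^e_\emptyset=t\bigl([F]^e_{uv}[1]^e_\emptyset-[F]^e_\emptyset[1]^e_{uv}\bigr)+t[\nabla_eF]_{uv}[1]^e_\emptyset\le tW_{uv}+2\D_e.
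\]

If $\partial D=\{u,v\}$, then $g$ has even degree in $D$, so $D$ contains a path from $u$ to $v$. Choose one as $P(D)$. Switch its edges one at a time in both $Q$ and $R$, and telescope $F$. At the step along an ordinary edge $e'=xy$, delete $e'$ from both sets to obtain $(Q',R')$.

Then $\partial Q'$ is $\{v\}\oplus\{x\}$ or $\{v\}\oplus\{y\}$, and this determines $\partial R'$. The step contributes $\Xi^{-2}t_{e'}w(Q')w(R')\nabla_{e'}F(Q')$. The triple $(e',Q',R')$ determines $D$, and hence the path and the step. The sources then show which set contained $e'$, so $(Q,R)$ is determined. By~\eqref{eq:grad}, $W_{uv}\le4\D$.

Inequality~\eqref{eq:edge} did not use positivity of the fields. It now gives $\Cov(f,\omega_e)\le4\D_e+4t_e(1-t_e)\D$. Summing over $e$ proves~\eqref{eq:poincare}.\hfill$\square$

\section{Trotter and Projection Error Analysis}
\label{app:trotter}

We prove Lemma~\ref{lem:trotter}. Split $H$ into its diagonal part $H_Z$ and its transverse part $H_X$. Define the transfer matrix $K$ and a Hermitian $H'$ by
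\[
K=e^{-\delta H_Z/2}e^{-\delta H_X}e^{-\delta H_Z/2}=e^{-\delta H'}.
\]
The off-diagonal and diagonal entries of $e^{\delta\lambda_iX_i}$ have ratio $\tanh(\delta\lambda_i)=1-p_e$. Expanding $\Tr K^L$ in the computational basis therefore gives the spin weights of the periodic model, up to a constant. Each slice has the stress distribution of $e^{-\beta H'}/\Tr e^{-\beta H'}$.

Put $x=\delta n\Lambda\le1/4$, and note that $\|H_Z\|+\|H_X\|\le n\Lambda$. Both $K$ and $e^{-\delta H}$ lie within $e^x-1-x\le x^2$ of $I-\delta H$, and within $1/2$ of $I$. On that ball the power series of the logarithm is 2-Lipschitz. Hence
\begin{equation}
\|H-H'\|\le4x^2/\delta=\gamma.
\label{eq:Hprime}
\end{equation}

(a) Let $\varrho,\varrho'$ be the Gibbs states of $H,H'$. Their two relative entropies sum to $\beta\Tr[(\varrho-\varrho')(H'-H)]$. Pinsker's inequality gives $\|\varrho-\varrho'\|_1^2\le\beta\gamma\|\varrho-\varrho'\|_1$, which proves the claim.

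(b) The gap of $H$ is at least $2h$, so that of $H'$ is at least $2h-2\gamma\ge h$. The ground state $\psi'$ of $H'$ satisfies $\langle\psi'|H|\psi'\rangle\le E_0+2\gamma$. Thus $1-|\langle\psi_0|\psi'\rangle|^2\le\gamma/h$, and the two stress distributions differ by at most $\sqrt{\gamma/h}$.

Now take a periodic model with the same $\delta$ and with $L'>L$ slices. As $L'\to\infty$, the law of slice $L/2$ tends to the stress distribution of $\psi'$. For $u=(i,L/2)$ and $v=(j,0)$ or $(j,L)$, the covariance $\Cov(\sigma_u,\sigma_v)$ tends to
\[
\langle\psi'|Z_i\bigl((K/\|K\|)^{L/2}-|\psi'\rangle\langle\psi'|\bigr)Z_j|\psi'\rangle\le e^{-\beta h/2}.
\]

Condition the $2n$ spins of slices $0$ and $L$ to be $+1$, one at a time. The slices between them then have the law of the pinned model. Conditioning on $\sigma_v=1$ raises $\EE\sigma_u$ by $\Cov(\sigma_u,\sigma_v)/(1+\EE\sigma_v)$, computed in the current measure. Here $\EE\sigma_v\ge0$. The earlier conditionings act as infinite positive fields, so by GHS the covariance is at most its unconditioned value. In the limit, $\EE\sigma_u$ therefore rises by at most $2ne^{-\beta h/2}$ in total.

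By FKG, the conditioned measure stochastically dominates the unconditioned one. In a monotone coupling, the spins at $u$ differ with probability equal to half the change in mean. A union bound over the $n$ spins of slice $L/2$ gives distance at most $n^2e^{-\beta h/2}$.\hfill$\square$

\end{document}
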